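\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\id}{\mathrm{id}}

\title{A localized seed can grow any cellular automaton\\
--Von Neumann's continuous model of self-reproduction--}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von Neumann planned to transfer his self-reproducing automaton from a lattice to a continuous medium governed by nonlinear diffusion equations. We carry out this transfer. For every cellular automaton on $\Z^d$ with a quiescent state, we construct an autonomous, homogeneous and isotropic reaction-diffusion system on $\R^d$ that simulates it for all time, at a constant rate, from compactly supported initial data. The kinetics is smooth, all components diffuse, the rest state is stable, and the simulation persists under small bounded perturbations of the data. Neither a grid nor a clock is supplied from outside. A stable spot selects an origin, a frame and a phase, and an outward drift generated by the reactions spreads the corresponding space-time lattice behind an invasion front. The cells of this lattice then switch one another through the tails of diffusing signals. As a second application, finite-time blow-up is undecidable for one fixed system, even if the initial data need only be prepared with a fixed precision.
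\end{abstract}

\section{Introduction}
Reaction and diffusion can build spatial structure in a featureless medium \cite{turing}. Some of the resulting patterns are suggestive of life. Spots divide and fill the available space, both in simulations and in experiments \cite{pearson,lee,nishiura-ueyama}, colliding waves act as logic gates \cite{adamatzky}, and continuous versions of the Game of Life display moving and dividing cells \cite{guillet}. The division of a spot, however, is much less than self-reproduction in the sense of von Neumann \cite{vn}. His machine reads a description of arbitrary length, builds the object described, and hands a copy of the description to it.

Von Neumann realized such a machine in a planar cellular automaton with 29 states. He also planned a {\it continuous model}, based on nonlinear partial differential equations of diffusion type, but did not live to develop it (see Burks's commentary in \cite[Part II, Chapter 1]{vn}). We study this problem for the system
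\begin{equation}\label{eq:rd}
u_t=\mathbf{D}\Delta u+f(u),\qquad x\in\R^d,\quad u\in\R^N,
\end{equation}
where $\mathbf{D}$ is a positive diagonal matrix. We ask that the machine be a finite object placed in a stable uniform medium, and that it work forever in spite of small errors in its preparation.

Several related constructions are known. Omohundro \cite{omohundro} simulated planar cellular automata by ten coupled PDEs. They translate data in prescribed lattice directions and are not of the form \eqref{eq:rd}. Scalise and Schulman \cite{scalise} designed reaction-diffusion networks that emulate cellular automata when a periodic grid and a clock are provided as inputs. The theory of weakly interacting pulses \cite{ei,zelik-mielke} embeds certain lattice dynamics rigorously into parabolic equations, and it yields space-time chaos \cite{zelik-mielke,turaev-zelik}. There an infinite array of pulses is present from the start.

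Recently, Cotler and Rubinfien \cite{cotler-rubinfien} proved that a polynomial reaction-diffusion system on a cube simulates any Turing machine from an open set of initial data. Their computation is performed by the kinetic ODE. The tape is stored in the digits of spatially constant concentrations, so the precision needed to read it and the time needed for a step can grow exponentially with its length. They observe that such an encoding admits no tolerance independent of the input, and they raise the problem of computing with information stored in spatial structure, which diffusion tends to erase. Turing universality alone also does not give self-reproduction \cite{chh}.

The obstacle is the symmetry of \eqref{eq:rd}. Nothing holds a cell in place, and a pattern that is extended by copying itself inherits all earlier errors in spacing and direction. Our aim is to show that a finite seed can nevertheless grow a lattice that becomes {\it exactly} periodic in space and time. We prescribe this lattice as a solution of a first-order system along the rays from a stable spot. We then add reactions that have no effect on the lattice itself, but act on its perturbations as a strong outward drift. Errors are carried to the edge of the growing region and destroyed there. Once the lattice is available, an arbitrary automaton can be run on it.

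Some ingredients have a history of their own. Stabilization by transport in exponentially weighted norms goes back to Sattinger \cite{sattinger}, and outward transport characterizes the sources of \cite{sandstede-scheel}. Feedback that vanishes on the target state is the principle of Pyragas control \cite{pyragas}. Fast auxiliary reactions were used to approximate derivative couplings in \cite{imn}. Growing a coordinate system from a seed is a theme of amorphous computing \cite{abelson}, and periodic labels for addressing neighboring cells appear in \cite{scalise}.

Section \ref{sec:main} defines simulation and states the results. In Section \ref{sec:proof} we construct the system, prove that the lattice grows, and run the automaton on it. Section \ref{sec:outlook} discusses limitations and further questions. The proofs of the auxiliary lemmas are collected in the appendices.

\section{Model system and main results}\label{sec:main}
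\subsection{Cellular automata in a continuous medium}
Let $S$ be a finite set with a distinguished element $0$, and let $\mathcal N\subset\Z^d$ be finite. A map $\phi:S^{\mathcal N}\to S$ with $\phi(0,\dots,0)=0$ defines a {\it cellular automaton with quiescent state} $0$ by
\[
(\Phi\omega)(n)=\phi\bigl((\omega(n+e))_{e\in\mathcal N}\bigr),\qquad \omega:\Z^d\to S .
\]
A configuration $\omega$ is {\it finite} if it vanishes outside a ball $|n|\le R_\omega$. We write $\omega_k=\Phi^k\omega$.

We solve \eqref{eq:rd} in the space $BUC(\R^d)$ of bounded uniformly continuous functions, with the supremum norm. Fix any number $D>1$. We call \eqref{eq:rd} {\it admissible} if $f\in C^\infty$, every diagonal entry of $\mathbf D$ is $1$ or $D$, $f(0)=0$, and $u=0$ is linearly exponentially stable.

Given a time step $T$, we attach to each {\it site} $(n,k)\in\Z^d\times\Z$ a small and a large box,
\begin{align*}
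\bb(n,k)&=\{(x,t):\ |x-n|_\infty\le 1/10,\ |t-kT|\le T/10\},\\
\BB(n,k)&=\{(x,t):\ |x-n|_\infty\le 1/3,\ |t-kT|\le T/3\}.
\end{align*}
The state of a cell will be read from the concentrations at a single point, through fixed smooth functions $\pi_s:\R^N\to\R$, $s\in S\setminus\{0\}$.

\begin{definition}[Simulation]\label{def:sim}
A global solution $u$ {\it simulates the orbit of} $\omega$ if there is a rigid motion $A$ of $\R^d$ with the following property. For each $s\neq0$, the function $\pi_s(u(Ax,t))$ takes values in $[0,1]$, equals $1$ on every box $\bb(n,k)$ with $k\ge1$ and $\omega_k(n)=s$, and vanishes outside the union of the corresponding boxes $\BB(n,k)$.
\end{definition}

The motion $A$ cannot be omitted, because a slight rotation of the initial data is a small perturbation.

\subsection{Statement of the main results}
\begin{theorem}[Simulation from a finite seed]\label{thm:main}
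Let $d\ge1$, and let $\Phi$ be a cellular automaton on $\Z^d$ with a quiescent state. There are an admissible system \eqref{eq:rd}, smooth functions $\pi_s$ and constants $T,C>0$ such that the following holds. For every finite configuration $\omega$ there are $u^\omega\in C_c^\infty(\R^d;\R^N)$ and $\delta=\delta(R_\omega)>0$ such that every solution with
\[
\|u(\cdot,0)-u^\omega\|_\infty<\delta
\]
is global, satisfies $|u|\le C$, and simulates the orbit of $\omega$.
\end{theorem}

The encoding performs no computation. The datum $u^\omega$ consists of a part that depends only on $R_\omega$, and of one fixed bump for each nonzero cell of $\omega$. Taking for $\Phi$ the 29-state rule of \cite{vn}, whose unexcitable state is quiescent, we obtain the continuous model.

\begin{corollary}[Self-reproduction]
There is an admissible system on $\R^2$ that simulates the orbit of every finite configuration of von Neumann's automaton. In particular, universal construction and self-reproduction take place in it for open sets of initial data that contain compactly supported functions.
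\end{corollary}

The tolerance in Theorem \ref{thm:main} is independent of the duration of the computation and of the space that it uses later, but it depends on the initial size. With a less economical encoding, this dependence can be removed. We state the result in the form of a decision problem. Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ for $|x|\le1$ and $0$ for $|x|\ge2$.

\begin{theorem}[Undecidability at fixed precision]\label{thm:blowup}
Let $d\geq 1$, and let $\mathcal H$ be a recursively enumerable set of positive integers. There are an admissible system, a function $u^0\in C_c^\infty$, a coordinate vector $\mathbf e\in\R^N$, a computable sequence of integers $L_j$ and a number $\delta_0>0$ such that, for every $j\ge 1$, each solution with
\[
\|u(\cdot,0)-u^0-\chi(\cdot/L_j)\,\mathbf e\|_\infty<\delta_0
\]
blows up in finite time if $j\in\mathcal H$, and is global and bounded if $j\notin\mathcal H$.
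\end{theorem}

If $\mathcal H$ is the halting set, no algorithm can therefore decide blow-up from the radius of a single plateau in the data.

\section{Growth of a space-time lattice and dynamics on it}\label{sec:proof}
The system has four layers: a {\it core}, a {\it front}, the {\it lattice fields} and the {\it signals}. The first two are autonomous, and no layer acts on an earlier one. Complex fields are regarded as pairs of real fields, smoothness is meant in the real sense, and $\nabla v\cdot\nabla w=\sum_j\partial_jv\,\partial_jw$ involves no complex conjugation. Throughout,
\[
r=r(x)=\sqrt{1+|x|^2},\qquad |\nabla r|^2=1-r^{-2},\qquad \Delta r=(d-1)r^{-1}+r^{-3}.
\]

\subsection{Settings: the core and the front}
We start from a ground state of a scalar equation. Its value on the sphere $|x|=\varrho$ is denoted by $Q(\varrho)$.

\begin{lemma}\label{lem:Q}
There are $g\in C^\infty(\R)$ with $g(0)=0>g'(0)$, and a positive, radial, exponentially decaying solution $Q$ of $\Delta Q+g(Q)=0$, such that
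\begin{enumerate}
\item the kernel of $\Delta+g'(Q)$ is spanned by $\partial_1Q,\dots,\partial_dQ$;
\item $\nabla Q$ embeds $\{|x|\le3\}$ into $\R^d$, and $Q(x')<Q(x)$ whenever $|x|\le3$ and $|x'|>|x|$.
\end{enumerate}
\end{lemma}

Choose a smooth $\chi_1\ge0$, $\chi_1\not\equiv0$, supported in $(Q(2),Q(1))$. Choose a smooth $g_1$ with $g_1(Q)=|\nabla Q|^2$ for $1\le|x|\le2$. For $q=(h,a)\in\R\times\R^d$ put
\[
G(q)=\Bigl(g(h),\ g'(h)a-\varepsilon_1\chi_1(h)\bigl(|a|^2-g_1(h)\bigr)a\Bigr).
\]
Then $q^*=(Q,\nabla Q)$ solves $\Delta q+G(q)=0$, and its component $a$ marks a frame. This steady state is unstable. We stabilize it by coupling it to a copy $\tilde q$ that diffuses at a different rate, and we add an oscillator $p\in\C$ of frequency $\nu$:
\begin{equation}\label{eq:core}
\left\{
\begin{aligned}
q_t&=\Delta q+G(q)+\beta(q-\tilde q),\\
\tilde q_t&=D\bigl(\Delta\tilde q+G(\tilde q)+\beta(q-\tilde q)\bigr),\\
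p_t&=\Delta p+\bigl(g(h)/h+i\nu\bigr)p .
\end{aligned}\right.
\end{equation}
For a rigid motion $Ax=Ox+x_0$ we write $|A-\id|=|O-I|+|x_0|$.

\begin{lemma}[Stable core]\label{lem:core}
There are $\varepsilon_1,\beta,\gamma,C>0$, depending only on $d$ and $D$, such that \eqref{eq:core} is admissible and has the following property. If the initial value is within a sufficiently small distance $\delta$ of $(q^*,q^*,Q)$, then there are a rigid motion $A$ and $p_\infty\in\C$ with $|A-\id|+|p_\infty-1|\le C\delta$ and
\[
\sup_x\bigl|(q,\tilde q,e^{-i\nu t}p)(Ax,t)-(q^*,q^*,p_\infty Q)(x)\bigr|\le C\delta e^{-\gamma t},\qquad t\ge0 .
\]
\end{lemma}

Lemmas \ref{lem:Q} and \ref{lem:core} are proved in Appendix \ref{app:core}. The region occupied by the lattice is marked by a solution of the bistable equation
\begin{equation}\label{eq:front}
\rho_t=\Delta\rho+f_c(\rho),\qquad f_c(\rho)=\rho(1-\rho)(2\rho-1+c).
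\end{equation}
Its planar front has speed $c$ and profile $U(\xi)=(1+e^{\xi})^{-1}$, with $U'=-U(1-U)$. For $0<c\le1/2$ and $R_0\ge2d/c$, define
\[
R'=c-\frac{d-1}{R},\quad R(0)=R_0,\qquad \xi=\xi(x,t)=r(x)-R(t).
\]
Then $c/2\le R'\le c$. We need the following form of the stability of spherical fronts (compare \cite{uchiyama,roussier}), which is proved in Appendix \ref{app:front}.

\begin{lemma}\label{lem:front}
If $R_0$ is large, $\delta$ is small and $\|\rho(\cdot,0)-U(r-R_0)\|_{C^1}\le\delta$, then
\[
\sup_{t\ge0}\|\rho(\cdot,t)-U(\xi(\cdot,t))\|_{C^1}\le C(c,d)\,(\delta+R_0^{-1}).
\]
\end{lemma}

\subsection{Derivation of the equations for the lattice fields}
Let $\kappa,\nu,\varepsilon\in(0,1]$. The lattice fields are $W=(\zeta,Z)\in\C^{2d+2}$, where $Z=(b,z)$, $b\in\C^d$ and $z=(z_1,\dots,z_d,z_0)$. We want them to approach $W^*=(\zeta^*,b^*,z^*)$, given by
\begin{equation}\label{eq:target}
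\zeta^*=(1+r^{-1})e^{ir},\qquad b^*=\varepsilon\nabla r,\qquad
z^*=\varepsilon\bigl(e^{i\kappa x_1},\dots,e^{i\kappa x_d},e^{i(\nu t+\theta)}\bigr),
\end{equation}
where $\theta$ is a constant phase. The field $z^*$ is the space-time lattice. The fields $\zeta^*$ and $b^*$ are included so that the derivatives we need become functions of $W^*$ itself. With $\sigma=|\zeta|-1$, put
\begin{align*}
P&=\bigl(i(1+\sigma)-\sigma^2\bigr)\zeta/|\zeta|,\qquad
P_1=\bigl(2\sigma^3-1-\sigma-2i\sigma^2\bigr)\zeta/|\zeta|,\\
Y&=\bigl((1-\sigma^2)P,\ \ \sigma^3b,\ \ (i\kappa\varepsilon^{-1}b_jz_j)_{j=1}^d,\ \ 0\bigr),\\
F&=\bigl(-(1-\sigma^2)P_1-((d-1)\sigma+\sigma^3)P,\ \ \sigma^2(d-1+3\sigma^2)b,\ \ (\kappa^2z_j)_{j=1}^d,\ \ i\nu z_0\bigr),\\
\mathcal J&=P^{-1}\operatorname{diag}(\tfrac12,1,\dots,1).
\end{align*}
At $W=W^*$ we have $\sigma=1/r$, $P=d\zeta^*/dr$ and $P_1=d^2\zeta^*/dr^2$. Differentiation of \eqref{eq:target} therefore gives, on all of $\R^d$,
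\begin{equation}\label{eq:closed}
\nabla\zeta^*=P(\zeta^*)\nabla r,\qquad \nabla r\cdot\nabla W^*=Y(W^*),\qquad W^*_t-\Delta W^*=F(W^*).
\end{equation}
We multiply $P,Y,F,\mathcal J$ by a cutoff in $|\zeta|$ that equals $1$ on $[1,2]$ and is supported in $(1/2,3)$. We also multiply the $Z$-components of $Y$ and $F$ by a cutoff in $Z/\varepsilon$ that equals $1$ for $|Z/\varepsilon|\le d+2$. We keep the same names. The identities \eqref{eq:closed} are unchanged, and the four functions are now smooth and vanish near $W=0$. Their $C^1$ norms are bounded in terms of $d$ alone, since the $Z$-components of $Y$ and $F$ are $\varepsilon$ times uniformly smooth functions of $(\zeta,Z/\varepsilon)$.

Next we introduce two {\it defects},
\begin{equation}\label{eq:defects}
E_1=\nabla\zeta\cdot\nabla W-P(\zeta)Y(W),\qquad
E_2=-\nabla\rho\cdot\nabla W-\rho(1-\rho)Y(W).
\end{equation}
Both vanish when $W=W^*$ and $\rho=U(\xi)$. We shall see that $\mathcal JE_1$ and $E_2/(\rho(1-\rho))$ approximate $\nabla r\cdot\nabla(W-W^*)$, the former in the interior and the latter in the front. Feeding them back thus produces an outward drift. Gradients are not allowed in \eqref{eq:rd}, so we use relaxed versions $m_1,m_2\in\C^{2d+2}$ of the defects:
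\begin{equation}\label{eq:W}
\left\{
\begin{aligned}
&W_t-\Delta W=H,\qquad (\partial_t-\Delta)m_i=\Lambda(E_i-m_i)\quad(i=1,2),\\
&H=F(W)+\lambda\alpha_0(\widehat W-W)-V\alpha_1\mathcal J(\zeta)m_1-V\alpha_2\frac{m_2}{\rho(1-\rho)}-\lambda\alpha_3W .
\end{aligned}\right.
\end{equation}
Here $V,\lambda,\Lambda$ are positive constants, and the remaining functions are defined as follows.
\begin{itemize}
\item The smooth function $\alpha_0=\alpha_0(h)\in[0,1]$ equals $1$ for $h\ge Q(4/3)$ and $0$ for $h\le Q(5/3)$.
\item The functions $\alpha_1,\alpha_2,\alpha_3$ of $\rho$ form a smooth partition of unity on $\R$. For a constant $\ell\geq 0$, their supports lie in $(U(-\ell-1),\infty)$, $(U(3),U(-\ell-2))$ and $(-\infty,U(2))$, respectively.
\item The function $\widehat W=\widehat W(a,p)$ reads $W^*$ from the core. By Lemma \ref{lem:Q} there is $X\in C_c^\infty(\R^d;\R^d)$ with $X(\nabla Q(x))=x$ for $|x|\le2$. All components of $\widehat W$ except the last are those of $W^*$, evaluated at $x=X(a)$. The last is a smooth function of $p$ that equals $\varepsilon p/|p|$ for $|p|\ge Q(2)/2$.
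\end{itemize}

The system \eqref{eq:W} is an exact reaction-diffusion system in other variables. Indeed, set
\[
\tilde m_1=m_1+\tfrac\Lambda2\zeta W,\qquad \tilde m_2=m_2-\tfrac\Lambda2\rho W,
\]
and let $H^\zeta$ be the first component of $H$. The product rule for $\Delta$ cancels the gradient terms, and we obtain
\begin{equation}\label{eq:mtilde}
\begin{aligned}
(\partial_t-\Delta)\tilde m_1&=-\Lambda(m_1+PY)+\tfrac\Lambda2(\zeta H+H^\zeta W),\\
(\partial_t-\Delta)\tilde m_2&=-\Lambda\bigl(m_2+\rho(1-\rho)Y\bigr)-\tfrac\Lambda2\bigl(\rho H+f_c(\rho)W\bigr).
\end{aligned}
\end{equation}
Hence $v=(q,\tilde q,p,\rho,W,\tilde m_1,\tilde m_2)$ solves a system of the form \eqref{eq:rd}. At $v=0$, the linearized kinetics of $\rho$, $W$ and $\tilde m_i$ are $-(1-c)\rho$, $-\lambda W$ and $-\Lambda\tilde m_i$. Together with Lemma \ref{lem:core}, this shows that the system is admissible.

\subsection{Convective stability of the lattice}
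Let $\chi_2:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The reference datum $\bar v$ is defined by
\[
(q,\tilde q,p)=(q^*,q^*,Q),\qquad \rho=U(r-R_0),\qquad W=\chi_2(r-R_0)\,W^*|_{t=\theta=0},\qquad m_i=E_i .
\]
It is smooth and decays exponentially with all its derivatives. We measure the error $w=W-W^*$ against the weight
\[
B(x,t)=\exp\bigl(\eta\min\{\xi(x,t),4\}\bigr),
\]
which permits errors of order one ahead of the front and is exponentially small behind it.

The next lemma, proved in Appendix \ref{app:heat}, applies to any positive weight $\varpi$ with
\[
\varpi(x',t')\le\varpi(x,t)\,e^{\eta(|x-x'|+|t-t'|)},
\]
in particular to $\varpi=B$ and to constants. We call a function $E$ on $\R^d\times[0,t_1]$ {\it $\varpi$-regular with constant} $C$ if $|E|\le C\varpi$ and
\[
|E(x,t)-E(x',t')|\le C\varpi(x,t)\bigl(|x-x'|^{1/2}+|t-t'|^{1/4}\bigr)\quad\text{for }|x-x'|+|t-t'|\le1 .
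\]

\begin{lemma}\label{lem:heat}
The following statements hold for bounded solutions on $\R^d\times[0,t_1]$, with constants independent of $t_1$.
\begin{enumerate}
\item Let $|w|\le\varpi$ and $|w_t-\Delta w|\le M\varpi$ with $M\ge1$, and let $|\nabla w|+|\nabla^2w|\le\varpi$ at $t=0$. Then $|\nabla w|\le C_\eta\sqrt M\,\varpi$, where $C_\eta\ge1$ depends only on $d$ and $\eta$. Moreover, $(w,\nabla w)$ is $\varpi$-regular with a constant depending only on $d,\eta,M$.
\item Let $E$ be $\varpi$-regular with constant $C$, and let $m_t-\Delta m=\Lambda(E-m)$ with $\Lambda\ge\Lambda_0(d,\eta)$. Then
\[
|m-E|\le C'(C,d,\eta)\,\Lambda^{-1/4}\varpi+e^{-\Lambda t}\|m(\cdot,0)-E(\cdot,0)\|_\infty .
\]
\end{enumerate}
\end{lemma}

We now come to the main estimate. Its proof has four steps. We show that $m_i$ is close to $E_i$, identify the drift, compare $w$ with $B$, and close a continuity argument. The feedback creates undifferentiated error terms of size $V|w|$, whereas the drift acting on $B$ gains $V\eta B$. A large $\eta$ therefore absorbs these errors for every $V$.

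\begin{lemma}\label{lem:main}
There are $\eta\ge1$ and $c\in(0,1/2]$, depending only on $d$ and $D$, such that for all $\kappa,\nu\in(0,1]$ one can choose $V,\lambda,\varepsilon,\ell,\Lambda$ and $R_*$ with the following property. Let $R_0\ge R_*$, and let $\delta>0$ be sufficiently small, depending on $R_0$. Suppose that $\|v(\cdot,0)-\bar v\|_{C^2}\le\delta$, that $|p_\infty-1|\le\delta$, and that
\begin{equation}\label{eq:corehyp}
\|(q,\tilde q,e^{-i\nu t}p)(\cdot,t)-(q^*,q^*,p_\infty Q)\|_\infty\le\delta e^{-\gamma t},\qquad t\ge0 .
\end{equation}
Then $v$ is global and bounded independently of $R_0$, and $|W-W^*|\le B/2$, where $\theta=\arg p_\infty$ in \eqref{eq:target}.
\end{lemma}

\begin{proof}
We write $C_d$ for constants that depend only on $d$. Let $C_0$ be a constant of this kind that is large enough for \eqref{eq:init} and \eqref{eq:rem} below. Choose $\eta\ge1$ with
\begin{equation}\label{eq:eta}
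2C_0/\eta+C_0e^{-\eta}\le1/8,
\end{equation}
and put
\[
c=\min\{1/2,\gamma/\eta\},\qquad V=4(1+\eta+d),\qquad\lambda=V\eta/2 .
\]
Choose $M\ge1$ so large that $M_1:=C_\eta\sqrt M$ satisfies
\begin{equation}\label{eq:M}
VM_1+3\lambda\le M/2,
\end{equation}
and define $\varepsilon$ and $\ell$ by $\varepsilon=M_1^{-1}$ and $e^{-\eta\ell}=M_1^{-2}$. We shall then take $\Lambda\ge\gamma$ large, next $R_*$ large, and finally $\delta$ small.

Since $R(t)\le R_0+ct$ and $\eta c\le\gamma$, we have
\begin{equation}\label{eq:Blow}
e^{-\eta R_0}e^{-\gamma t}\le B\le e^{4\eta}.
\end{equation}
By \eqref{eq:corehyp} and Lemmas \ref{lem:Q} and \ref{lem:front}, the cutoffs along the solution satisfy
\begin{equation}\label{eq:zones}
\begin{gathered}
\alpha_0=1\ \text{ for }|x|\le1,\qquad \alpha_0=0\ \text{ for }|x|\ge2,\\
\alpha_1\ne0\Rightarrow\xi<-\ell,\qquad \alpha_2\ne0\Rightarrow-\ell-3<\xi<4,\qquad \alpha_3\ne0\Rightarrow\xi>1 .
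\end{gathered}
\end{equation}
In particular, $\alpha_3=1$ for $\xi\ge4$. Up to an error $O(\delta)$ in $C^2$, the initial value of $w$ is $(\chi_2(\xi)-1)W^*$, which is supported where $B\ge e^\eta$. Hence
\begin{equation}\label{eq:init}
|w|+|\nabla w|+|\nabla^2w|\le C_0e^{-\eta}B+O(\delta)\le B/4\qquad\text{at }t=0 .
\end{equation}
Also $m_i-E_i=O(\delta)$ at $t=0$. Assume now that on some interval $[0,t_1]$
\begin{equation}\label{eq:boot}
|w|\le B,\qquad |w_t-\Delta w|\le MB .
\end{equation}
We shall improve both bounds by a factor of two.

\medskip\noindent
{\it Step 1: the relaxation error.}
By Lemma \ref{lem:heat}, $|\nabla w|\le M_1B$ and $(w,\nabla w)$ is $B$-regular. The defect $E_1$ is a smooth function of $(W,\nabla W)$ that vanishes at $(W^*,\nabla W^*)$. It is therefore the product of $(w,\nabla w)$ with a bounded H\"older continuous matrix, and so it is $B$-regular. Applying Lemma \ref{lem:heat} to $\rho$ with a constant weight, and using $B\le e^{4\eta}$, we see that $E_2$ is $1$-regular. These regularity constants do not depend on $\Lambda,R_0,\delta$ or $t_1$. The second part of Lemma \ref{lem:heat} and \eqref{eq:Blow} give
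\[
|m_1-E_1|\le\bigl(C\Lambda^{-1/4}+O(\delta)e^{\eta R_0}\bigr)B,\qquad |m_2-E_2|\le C\Lambda^{-1/4}+O(\delta).
\]
Where $\alpha_2\ne0$, both $B$ and $\rho(1-\rho)$ have positive lower bounds depending only on $\eta$ and $\ell$. Thus, for large $\Lambda$ and small $\delta$,
\begin{equation}\label{eq:filter}
|m_1-E_1|\le B,\qquad\text{and}\qquad |m_2-E_2|\le\rho(1-\rho)B\ \text{ where }\alpha_2\ne0 .
\end{equation}

\medskip\noindent
{\it Step 2: the drift.}
Write $w^\zeta=\zeta-\zeta^*$. By \eqref{eq:closed},
\[
E_1=P(\zeta^*)\nabla r\cdot\nabla w+\nabla w^\zeta\cdot\nabla W^*+\nabla w^\zeta\cdot\nabla w-\bigl[(PY)(W)-(PY)(W^*)\bigr].
\]
The first component of $\nabla w^\zeta\cdot\nabla W^*$ is $P(\zeta^*)\nabla r\cdot\nabla w^\zeta$. It doubles the first component of the leading term, and the entry $1/2$ of $\mathcal J$ compensates for this. The other components are bounded by $C_d\varepsilon|\nabla w|$. Since $|\mathcal J(\zeta)-\mathcal J(\zeta^*)|\le C_d|w|$, we get
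\[
|\mathcal J(\zeta)E_1-\nabla r\cdot\nabla w|\le C_d\bigl(|w|+\varepsilon|\nabla w|+|\nabla w|^2+|w||E_1|\bigr).
\]
We have $\varepsilon|\nabla w|\le B$ everywhere. Where $\alpha_1\ne0$ we also have $B\le M_1^{-2}$, so that $|\nabla w|^2\le B\le1$ and $|E_1|\le C_d$. With \eqref{eq:filter}, this yields
\begin{equation}\label{eq:drift1}
|\mathcal J(\zeta)m_1-\nabla r\cdot\nabla w|\le C_dB\qquad\text{where }\alpha_1\ne0 .
\end{equation}
Where $\alpha_2\ne0$, Lemma \ref{lem:front} gives $-\nabla\rho/(\rho(1-\rho))=\nabla r+O(\delta+R_0^{-1})$. As $\nabla W$ is bounded, \eqref{eq:closed} implies
\[
\frac{E_2}{\rho(1-\rho)}=\nabla r\cdot\nabla w-\bigl[Y(W)-Y(W^*)\bigr]+O(\delta+R_0^{-1}),
\]
with an implied constant independent of $R_0$. Here $B\ge e^{-\eta(\ell+3)}$, so the last term is at most $B$ for large $R_*$ and small $\delta$. Therefore
\begin{equation}\label{eq:drift2}
\Bigl|\frac{m_2}{\rho(1-\rho)}-\nabla r\cdot\nabla w\Bigr|\le C_dB\qquad\text{where }\alpha_2\ne0 .
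\end{equation}

\medskip\noindent
{\it Step 3: comparison.}
Define the scalar operator
\[
\mathcal P=\partial_t-\Delta+V(1-\alpha_3)\nabla r\cdot\nabla+\lambda(\alpha_0+\alpha_3).
\]
Subtracting the last identity of \eqref{eq:closed} from \eqref{eq:W}, we find
\begin{align*}
\mathcal Pw={}&F(W)-F(W^*)+\lambda\alpha_0(\widehat W-W^*)-\lambda\alpha_3W^*\\
&-V\alpha_1\bigl(\mathcal Jm_1-\nabla r\cdot\nabla w\bigr)-V\alpha_2\Bigl(\frac{m_2}{\rho(1-\rho)}-\nabla r\cdot\nabla w\Bigr).
\end{align*}
By \eqref{eq:corehyp}, \eqref{eq:zones} and \eqref{eq:Blow}, we have $\alpha_0|\widehat W-W^*|\le C\delta e^{-\gamma t}\le B/8$. By \eqref{eq:zones}, $\alpha_3|W^*|\le C_de^{-\eta}B$. Combining these bounds with \eqref{eq:drift1}, \eqref{eq:drift2}, $V=2\lambda/\eta$ and \eqref{eq:eta}, we obtain
\begin{equation}\label{eq:rem}
|\mathcal Pw|\le\bigl(C_0V+C_0\lambda e^{-\eta}+\lambda/8\bigr)B\le\lambda B/4 .
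\end{equation}

The weight $B$ is the minimum of $B_1=e^{\eta\xi}$ and $B_2=e^{4\eta}$. We have $\alpha_0=1$ for $|x|\le1$ and $|\nabla r|^2\ge1/2$ for $|x|\ge1$. Thus
\[
\frac{\mathcal PB_1}{B_1}\ge V\eta(1-\alpha_3)|\nabla r|^2+\lambda(\alpha_0+\alpha_3)-\eta(1+\eta+d)\ge\lambda-\frac\lambda2=\frac\lambda2
\]
everywhere. For $\xi\ge4$ we have $\mathcal PB_2\ge\lambda B_2$.

Let $e$ be a real unit vector in the range space of $w$, and let $\epsilon'>0$. Suppose that
\[
\langle e,w\rangle-B/2-\epsilon'e^{(d+1)t}r
\]
is positive somewhere. It then attains a positive maximum, and by \eqref{eq:init} it does so at a time $t>0$. Replace $B$ by a function $B_i$ that agrees with it at that point. Since $B\le B_i$, the resulting function has a positive maximum at the same point, so $\mathcal P$ applied to it is nonnegative there. This contradicts \eqref{eq:rem}, the bound $\mathcal PB_i\ge\lambda B/2$ at that point, and $\mathcal P(e^{(d+1)t}r)>0$. We conclude that $|w|\le B/2$.

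\medskip\noindent
{\it Step 4: continuation.}
From \eqref{eq:rem} and \eqref{eq:M},
\[
|w_t-\Delta w|\le(\lambda/4+VM_1+2\lambda)B\le MB/2 .
\]
At $t=0$ this estimate holds without assuming \eqref{eq:boot}, because \eqref{eq:init} and $m_i-E_i=O(\delta)$ replace Step 1. The functions $w/B$ and $(w_t-\Delta w)/B=(H-F(W^*))/B$ are continuous in $t$ in the supremum norm. Hence the improved bounds hold as long as the solution exists. They bound $W$, $\nabla W$, $E_i$ and $m_i$ independently of $t$ and $R_0$, so the solution is global.
\end{proof}

\begin{proposition}[Growth of the lattice]\label{prop:lattice}
Choose the constants as in Lemma \ref{lem:main}. For every $R_0\ge R_*$ and $\delta'>0$ there are $v^0\in C_c^\infty$ and $\delta>0$ with the following property. If $\|v(\cdot,0)-v^0\|_\infty<\delta$, then $v$ is global and bounded independently of $R_0$. Moreover, there are a rigid motion $A$ and a phase $\theta$ with $|A-\id|+|\theta|\le\delta'$ such that
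\begin{equation}\label{eq:lattice}
|z(Ax,t)-z^*(x,t)|\le e^{\eta(r(x)-R_0-ct/2)},\qquad x\in\R^d,\ t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
First let $v(\cdot,0)$ be close to $\bar v$ in $C^2$, and let $A$ be given by Lemma \ref{lem:core}. Because $\bar v$ decays exponentially with its derivatives, $\bar v\circ A\to\bar v$ in $C^2$ as $A\to\id$. Therefore Lemma \ref{lem:main} applies to the solution $v(Ax,t)$ whenever $v(\cdot,0)$ lies in a sufficiently small open $C^2$-ball $\mathcal U$ around $\bar v$. As $\mathcal U$ shrinks, $A\to\id$ and $\theta\to0$.

The solution starting from $\bar v$ lies in $\mathcal U$ at all sufficiently small times $t_0>0$. The time-$t_0$ map is continuous from $BUC$ to $C^2$, so it sends a $BUC$-neighborhood $\mathcal U'$ of $\bar v$ into $\mathcal U$. For data in $\mathcal U'$ we apply the preceding paragraph from time $t_0$ on, and absorb $\nu t_0$ into $\theta$. For $t\geq t_0$ this bounds the left side of \eqref{eq:lattice} by $\frac12e^{\eta(r-R(t-t_0))}$. For $t\le t_0$ it is at most $\frac12e^{\eta(r-R_0)}$, by \eqref{eq:init} and continuity, provided that $\mathcal U$, $t_0$ and $\mathcal U'$ are small. Both bounds imply \eqref{eq:lattice} if $e^{\eta ct_0/2}\le2$. Finally, $\bar v$ tends to zero at infinity, so $\mathcal U'$ contains a ball around a compactly supported truncation $v^0$ of $\bar v$.
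\end{proof}

\subsection{Interaction of cells through the tails of signals}\label{sec:signals}
Let $J\ge1$ satisfy $|e|\le J$ for all $e\in\mathcal N$, and put $T=\lceil2J/c\rceil\geq 4$. With this time step the automaton cannot outrun the lattice. Let $\mathcal G(x,t)=e^{-t}(4\pi t)^{-d/2}e^{-|x|^2/4t}$, $t>0$, be the fundamental solution of $\partial_t-\Delta+1$. Fix a smooth bump $0\le\psi\le1$ that equals $1$ for $|x|_\infty\le1/10$ and $0$ for $|x|_\infty\ge1/3$.

For $k\ge1$, a {\it signal from} $(n,k)$ is the space-time convolution of $\mathcal G$ with a function lying between the indicators of $\bb(n,k)$ and $\BB(n,k)$. The signal from $(n,0)$ is $e^{t(\Delta-1)}\psi(\cdot-n)$.

\begin{lemma}\label{lem:signal}
There are $y_*>0$ and an integer $K\ge\max\{7,J+2\}$ with the following properties.
\begin{enumerate}
\item A signal from $(n,k)$ is at least $4y_*$ on $\BB(n',k+1)$ whenever $|n-n'|\le J$.
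\item Consider signals from distinct sites whose large boxes contain no point $(x',t')$ with $0\le t'\le t$ and $\max\{|x-x'|,t-t'\}<K-J-1$. Their sum at $(x,t)$ is at most $y_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first statement, $\mathcal G$ is integrated over a set of fixed size, at bounded distances and at time lags in $[T/2,3T/2]$. This defines $y_*$ independently of $K$. The large boxes are disjoint. Hence, with $\varrho=K-J-1$, the sum in the second statement is at most
\[
\iint_{\max\{|x|,t\}\ge\varrho}\mathcal G\,dx\,dt+\sup_{t>0}\int_{\{x:\,\max\{|x|,t\}\ge\varrho\}}\mathcal G\,dx ,
\]
which tends to zero as $\varrho\to\infty$.
\end{proof}

We now fix $\kappa=2\pi/K$ and $\nu=2\pi/(KT)$. This is not circular, because $c$ does not depend on $\kappa$ or $\nu$. The {\it color} $[n,k]$ of a site is its class in $(\Z/K\Z)^{d+1}$. The map
\[
z^\circ(x,t)=\varepsilon(e^{i\kappa x_1},\dots,e^{i\kappa x_d},e^{i\nu t})
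\]
embeds $\R^{d+1}/(K\Z^d\times KT\Z)$ into $\C^{d+1}$. Hence there are $\varepsilon_2\in(0,1)$ and smooth functions $\Xi_\mu:\C^{d+1}\to[0,1]$, one for each color $\mu$, such that $|z-z^\circ(x,t)|\le2\varepsilon_2$ implies
\begin{equation}\label{eq:mask}
\Xi_\mu(z)=
\begin{cases}
1&\text{if $(x,t)$ lies in a small box of color $\mu$},\\
0&\text{if $(x,t)$ lies in no large box of color $\mu$}.
\end{cases}
\end{equation}

We introduce one field $y_{\mu,s}$ for each color $\mu$ and each state $s\ne0$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2y_*]$ and to $1$ on $[3y_*,\infty)$. For $s\neq 0$ put
\[
\vartheta_{\mu,s}=\vartheta(y_{\mu,s}),\qquad
\vartheta_{\mu,0}=\prod_{s'\ne0}(1-\vartheta_{\mu,s'}),\qquad
\Gamma_{\mu,s}(y)=\sum_{(s_e)\in\phi^{-1}(s)}\ \prod_{e\in\mathcal N}\vartheta_{\mu+[e,-1],\,s_e}.
\]
The last layer of the system and the read-out functions are
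\begin{equation}\label{eq:y}
(\partial_t-\Delta+1)\,y_{\mu,s}=\Xi_\mu(z)\,\Gamma_{\mu,s}(y),\qquad
\pi_s=\sum_\mu\Xi_\mu(z)\,\Gamma_{\mu,s}(y).
\end{equation}
Since $0$ is quiescent,
\begin{equation}\label{eq:quiet}
\Gamma_{\mu,s}(y)=0\quad\text{if all components of $y$ are at most }2y_* .
\end{equation}
In particular, the system for $u=(v,y)$ is admissible.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:thm1}
Define $L$ by $e^{-\eta L}=\varepsilon_2$, and take
\[
R_0=\max\{R_*,\ R_\omega+J+1+\sqrt d+K+L\}.
\]
Let $u^\omega=(v^0,y^\omega)$, where $v^0$ comes from Proposition \ref{prop:lattice} and
\[
y^\omega_{\mu,s}=\sum_{n:\ [n,0]=\mu,\ \omega(n)=s}\psi(\cdot-n).
\]
We replace $u(x,t)$ by $u(Ax,t)$. If $\delta'\le\varepsilon_2$ and $\delta$ are small in terms of $R_\omega$, then after this replacement $\|y(\cdot,0)-y^\omega\|_\infty\le y_*$. By \eqref{eq:lattice}, the property \eqref{eq:mask} holds along the solution in the region
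\[
\Omega=\{(x,t):\ t\ge0,\ r(x)\le R_0+ct/2-L\}.
\]

Call a site $(n,k)$ with $k\ge0$ {\it active} if $\omega_k(n)\ne0$. An active site has $|n|\le R_\omega+kJ$. On its large box, $r\le R_\omega+kJ+1+\sqrt d$ and $ct/2\ge(k-1)J$. Hence
\begin{equation}\label{eq:cone}
r(x)+K\le R_0+ct/2-L\qquad\text{on the large boxes of active sites, for } t\geq 0.
\end{equation}

Let $\tilde y$ be the mild solution of \eqref{eq:y} with the same initial value as $y$, but with the source multiplied by the indicator of $\Omega$. It exists globally, because $\Gamma$ is bounded and Lipschitz. We claim:
\begin{itemize}
\item[$(*)$] The source of $\tilde y_{\mu,s}$ equals $\Xi_\mu(z)$ on the boxes $\BB(n,k)$ with $k\ge1$, $[n,k]=\mu$ and $\omega_k(n)=s$. It vanishes elsewhere.
\end{itemize}
We prove $(*)$ on the slabs $\{t\geq 0,\ |t-kT|\le T/2\}$ by induction on $k\ge0$.

By \eqref{eq:mask}, the sources in the $k$th slab are supported in the boxes $\BB(n,k)$. On such a box, only the fields of color $[n,k]$ can have a source, and this source depends on $\tilde y$ only through the fields of colors $[n+e,k-1]$, $e\in\mathcal N$. The latter fields have no source anywhere in the $k$th slab. By the induction hypothesis, \eqref{eq:mask} and \eqref{eq:cone}, each field $\tilde y_{[n+e,k-1],s}$ is therefore the sum of two parts in this slab. The first comes from the initial perturbation and has modulus at most $y_*$. The second consists of one signal from each site $(n',k')$ with $0\le k'<k$, $[n',k']=[n+e,k-1]$ and $\omega_{k'}(n')=s$.

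For $k=0$ there are no such sites. All neighbors are read as quiescent, and the sources vanish. For $k\ge1$, every such site other than $(n+e,k-1)$ differs from it by at least $K$ in some coordinate. Its large box is thus at distance at least $K-J-1$ from $\BB(n,k)$, in space or in time. Lemma \ref{lem:signal} gives, on $\BB(n,k)$,
\[
\tilde y_{[n+e,k-1],s}\ge3y_*\quad\text{if }\omega_{k-1}(n+e)=s,\qquad
\tilde y_{[n+e,k-1],s}\le2y_*\quad\text{otherwise}.
\]
Consequently $\Gamma_{[n,k],s}(\tilde y)$ equals $1$ on this box if $\omega_k(n)=s$, and $0$ otherwise. In the first case the box lies in $\Omega$ by \eqref{eq:cone}. This proves $(*)$.

Now let $(x,t)\notin\Omega$. By \eqref{eq:cone} and $|\nabla r|\le1$, every point $(x',t')$ with $0\le t'\le t$ in the large box of an active site satisfies $|x-x'|\ge K$. By $(*)$ and Lemma \ref{lem:signal}, all components of $\tilde y(x,t)$ are at most $2y_*$. By \eqref{eq:quiet}, the indicator of $\Omega$ has no effect. Thus $\tilde y$ solves \eqref{eq:y}, and $y=\tilde y$ by uniqueness.

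Since $\pi_s$ is the sum over $\mu$ of the sources of $y_{\mu,s}$, the statements $(*)$ and \eqref{eq:mask} give exactly Definition \ref{def:sim}. The sources lie in $[0,1]$, so $y$ is bounded independently of $\omega$. The same holds for $v$ by Proposition \ref{prop:lattice}. \qed

\subsection{Proof of Theorem \ref{thm:blowup}}
We use the same initial configuration of the automaton for all $j$. The automaton learns $j$ by measuring how long a shrinking plateau survives.

\subsubsection{The timer}
Add a field $\tau$ with $\tau_t=\Delta\tau+f_{-1/2}(\tau)$, and let $\mathbf e$ be its coordinate vector.

\begin{lemma}\label{lem:timer}
There are $\delta_1>0$ and a positive integer $C_1$ such that the following holds for all $\varrho\ge C_1$. If $\|\tau(\cdot,0)-\chi(\cdot/\varrho)\|_\infty\le\delta_1$, then on $|x|_\infty\le1$ we have $\tau\ge7/8$ for $t\le\varrho/C_1$, and $\tau\le1/2$ for $t\ge C_1\varrho$.
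\end{lemma}

The proof is given in Appendix \ref{app:front}.

\subsubsection{The machine}
Take $J=1$, which fixes $T$. Consider a Turing machine that starts at the origin on a blank tape and has a query state. In this state the head stays in place, and the next state is determined by an external answer, yes or no. As long as the answers are yes, the machine makes queries at the origin at steps $k_1<k_2<\cdots$, where $k_{i+1}\ge4C_1^2k_i$. This spacing is achieved, for example, by counting up to $2^{(i+i_0)!}$ before the $i$th query, with $i_0$ large. If the first negative answer comes at query $j+1$, the machine makes no further queries and runs a program that halts exactly when $j\in\mathcal H$.

Encode this machine in the usual way as a cellular automaton along the first axis. A cell records a tape symbol and, if the head is there, its state. The blank symbol without a head is quiescent. The two possible answers give two rules, which differ only when the central cell is in the query state. Let $\Gamma^{\rm yes}$ and $\Gamma^{\rm no}$ be the corresponding functions of Section \ref{sec:signals}. In \eqref{eq:y} we use
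\[
\Gamma=\vartheta_1(\tau)\,\Gamma^{\rm yes}+(1-\vartheta_1(\tau))\,\Gamma^{\rm no},
\]
where $\vartheta_1:\R\to[0,1]$ is smooth, equal to $0$ for $\tau\le1/2$ and to $1$ for $\tau\ge7/8$.

Put $L_j=2C_1Tk_j$. Then $(k_j+1)T\le L_j/C_1$ and $(k_{j+1}-1)T\ge C_1L_j$. Since $A$ is close to the identity, Lemma \ref{lem:timer} gives $\vartheta_1(\tau(Ax,t))=1$ on $\BB(0,k_i)$ for $i\le j$, and $\vartheta_1(\tau(Ax,t))=0$ on $\BB(0,k_{j+1})$. At all other sites the two rules give the same value, so $\tau$ plays no role there. The induction of Section \ref{sec:thm1} therefore applies, with $\omega_k$ the run that receives $j$ positive answers followed by a negative one. The initial configuration does not depend on $j$. Hence neither the datum for $(v,y)$ nor the tolerance $\delta_0\le\min\{\delta_1,1/2\}$ depends on $j$.

\subsubsection{Blow-up}
Let $\pi_{\rm halt}$ be the sum of $\pi_s$ over the cell states that contain a halted head. Add a last field, whose component in $u^0$ is zero, with
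\[
\Theta_t=\Delta\Theta-\Theta+\Theta^2+C_2\,\pi_{\rm halt}.
\]
The full system is admissible. Initially $|\Theta|\le1/2$, and $\Theta\ge-1/2$ persists by comparison. If $j\notin\mathcal H$, then $\pi_{\rm halt}\equiv0$ along the solution, so $|\Theta|\le1/2$ forever.

If $j\in\mathcal H$, then $\pi_{\rm halt}=1$ on a cube of side $1/5$ during a time interval of length $T/5$. Following Kaplan \cite{kaplan}, let $I(t)$ be the average of $\Theta$ against the first Dirichlet eigenfunction of this cube, normalized to have integral one. Let $\lambda_1$ be the eigenvalue. Green's formula, the bound $\Theta\ge-1/2$ and Jensen's inequality give
\[
I'\ge I^2-(\lambda_1+1)I-\lambda_1/2+C_2 .
\]
For $C_2$ large, depending only on $d$ and $T$, no solution of this inequality exists on an interval of length $T/5$. Hence $\Theta$ blows up. \qed

\section{Conclusion and outlook}\label{sec:outlook}
\begin{itemize}
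\item {\bf What is reproduced}:\\
The seed grows the cellular space that von Neumann's discrete theory takes as given, and his machines reproduce inside it. All offspring share one lattice and one clock, and the core itself is not copied. It would be a further step to let machines launch independent cores, whose lattices would eventually meet.

\item {\bf Polynomial kinetics}:\\
Our nonlinearity is smooth but contains cutoffs, and the number of components is large. In this respect the system of \cite{cotler-rubinfien}, which is polynomial and has equal diffusion coefficients, belongs to a narrower class than ours. We do not know whether Theorem \ref{thm:main} holds with polynomial kinetics. Approximating $f$ is not enough for our proof, which uses the identities \eqref{eq:closed} exactly.

\item {\bf Tolerance and noise}:\\
We perturb the initial data only. It is open whether the direct encoding of Theorem \ref{thm:main} can be combined with the uniform tolerance of Theorem \ref{thm:blowup}, and what survives under persistent forcing of all components.
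\end{itemize}

\appendix
\section{Proofs of Lemmas \ref{lem:Q} and \ref{lem:core}}\label{app:core}
\subsection{Proof of Lemma \ref{lem:Q}}
Take a Sobolev subcritical exponent $m>1$, and let $g_0(h)=-h+h_+^m$. The equation $\Delta Q_0+g_0(Q_0)=0$ has a positive, radially decreasing, exponentially decaying solution, and the kernel of $\Delta+g_0'(Q_0)$ is spanned by the $\partial_jQ_0$ \cite{kwong,cgnt}. Since $Q_0(0)>1$, we have $\Delta Q_0(0)<0$, so the maximum is nondegenerate.

Replace $h_+^m$ by $(1-\chi_2(h/\epsilon))h_+^m$. This makes the nonlinearity smooth and changes it by $o(1)$ in $C^1$ as $\epsilon\to0$. The linearization is invertible on radial functions vanishing at infinity, so the implicit function theorem gives a nearby radial solution $Q$. It is positive, because $(1-\Delta)Q\ge0$ and $Q\not\equiv0$. It decays exponentially, and it is $C^2$-close to $Q_0$ by elliptic regularity. The dimension of the kernel cannot increase under a small perturbation, and the kernel contains the $\partial_jQ$. This proves the first property. The origin is still the unique maximum point and is nondegenerate, so the second property holds on a small ball. A dilation of $x$, with $g$ multiplied by the corresponding constant, makes the radius of this ball equal to $3$. \qed

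\subsection{Proof of Lemma \ref{lem:core}}
In this proof, $\lambda$ and $\mu$ denote spectral parameters. Replacing $p$ by $e^{-i\nu t}p$, we may assume that $\nu=0$. The states $(q^*,q^*,p_\infty Q)\circ A^{-1}$ then form a smooth manifold $\mathcal M$ of equilibria near $v_*=(q^*,q^*,Q)$, of real dimension $d(d+1)/2+2$.

The operator $\mathcal L=\Delta+G'(q^*)$ is block triangular, with diagonal blocks
\[
\mathcal L_0=\Delta+g'(Q),\qquad \mathcal L_1=\mathcal L_0I_d-2\varepsilon_1\chi_1(Q)\nabla Q\,\nabla Q^{\mathsf T}.
\]
Both are self-adjoint in $L^2$ and are relatively compact perturbations of $\Delta+g'(0)$. Outside $(-\infty,g'(0)]$, their spectra in $BUC$ consist of isolated eigenvalues with exponentially decaying generalized eigenfunctions, and so agree with the spectra in $L^2$.

For $\varepsilon_1=0$, the kernel of $\mathcal L_1$ consists of the functions $\mathsf M\nabla Q$, with $\mathsf M$ any $d\times d$ matrix. On this space the perturbation has the quadratic form $-2\varepsilon_1\int\chi_1(Q)(\nabla Q\cdot\mathsf M\nabla Q)^2$. Since $Q$ is radial, the null space of the form consists exactly of the skew-symmetric $\mathsf M$, and these functions remain in the kernel. By first-order perturbation theory, $\dim\ker\mathcal L_1=d(d-1)/2$ for small $\varepsilon_1>0$. Thus $\mathcal L$ has real spectrum bounded above, and $0$ is an isolated eigenvalue of algebraic multiplicity $d(d+1)/2$. Rigid motions provide this many independent elements of the kernel, so the eigenvalue is semisimple.

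The linearization of the equations for $(q,\tilde q)$ is $\mathcal A(\mathcal L)$, where
\[
\mathcal A(\lambda)=\begin{pmatrix}\lambda+\beta&-\beta\\ D\beta&D(\lambda-\beta)\end{pmatrix},\qquad
\det\mathcal A(\lambda)=D\lambda^2,\qquad \operatorname{tr}\mathcal A(\lambda)=(1+D)\lambda-(D-1)\beta .
\]
Choose $\beta$ so large that the trace is negative on the spectrum of $\mathcal L$. For nonzero $\lambda$ in this spectrum, both eigenvalues of $\mathcal A(\lambda)$ then have negative real part. On $(\ker\mathcal L)^2$ the operator acts as $\mathcal A(0)$, which has the simple eigenvalues $0$ and $-(D-1)\beta$. On the complementary spectral subspace, Cramer's rule inverts $\mathcal A(\mathcal L)-\mu$ whenever the quadratic polynomial $\lambda\mapsto\det(\mathcal A(\lambda)-\mu)$ has no root in the nonzero spectrum of $\mathcal L$. This includes all $\mu$ with $\operatorname{Re}\mu\ge0$. Since $\mathcal A(\mathcal L)$ is sectorial, it has a spectral gap on this subspace. The same argument with $\mathcal L$ replaced by $\Delta+g'(0)$ shows that the zero state is linearly stable. Its $p$-component decays at the rate $|g'(0)|$.

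At $v_*$, the equation for $p$ adds the diagonal block $\Delta+g(Q)/Q$ to a triangular operator. This block has the positive null function $Q$, so $0$ is its simple and isolated top eigenvalue. Altogether, the eigenvalue $0$ of the full linearization has algebraic multiplicity $\dim\mathcal M$. Its spectral projection $\Pi$ therefore maps onto the tangent space of $\mathcal M$, and the linearized semigroup converges to $\Pi$ in norm.

We finish with the usual argument for stability with asymptotic phase \cite{henry}. Let $\mathcal S$ be the time-$t_1$ map, with $t_1$ so large that $\|\mathcal S'(v_*)-\Pi\|\le1/4$. For $v$ and $v_1\in\mathcal M$ near $v_*$,
\[
\|\mathcal S(v)-v_1-\Pi(v-v_1)\|\le\tfrac13\|v-v_1\| .
\]
Since $\mathcal M$ is $C^1$, there is $v_2\in\mathcal M$ with $\|v_2-v_1-\Pi(v-v_1)\|\le\frac16\|v-v_1\|$. Hence $\|\mathcal S(v)-v_2\|\le\frac12\|v-v_1\|$ and $\|v_2-v_1\|\le C\|v-v_1\|$. Iterating from $v_1=v_*$, we obtain a Cauchy sequence in $\mathcal M$ that stays within $C\delta$ of $v_*$. The solution converges to its limit at the rate $\gamma=(\log2)/t_1$. \qed

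\section{Proofs of Lemmas \ref{lem:front} and \ref{lem:timer}}\label{app:front}
We use the comparison functions of Fife and McLeod \cite{fife-mcleod}. For $|c|\le1/2$ we have $f_c'(0),f_c'(1)\le-1/2$. Hence there is $C$ such that, for all small $\epsilon\ge0$,
\begin{equation}\label{eq:FM}
\pm\bigl(f_c(U\pm\epsilon)-f_c(U)\bigr)\le\bigl(-\tfrac14+C|U'|\bigr)\epsilon .
\end{equation}

\subsection{Proof of Lemma \ref{lem:front}}
For a constant $|s|\le1$, the residual of $U(r-R-s)$ in \eqref{eq:front} is
\[
(d-1)(R^{-1}-r^{-1})U'+r^{-2}U''-r^{-3}U' .
\]
We have $|U'|+|U''|\le Ce^{-|r-R|}$. Treating $r\ge R/2$ and $r<R/2$ separately, we see that the residual is bounded by $C'R^{-2}$. Define $\epsilon(t)$ and $s(t)$ by
\[
\epsilon'=-\epsilon/4+C'R^{-2},\quad\epsilon(0)=\delta,\qquad s'=C\epsilon,\quad s(0)=0,
\]
with $C$ from \eqref{eq:FM}. Since $\int_0^\infty R^{-2}dt\le2/(cR_0)$, both functions are $O(\delta+R_0^{-1})$ uniformly in $t$. By \eqref{eq:FM}, $U(\xi-s)+\epsilon$ is a supersolution and $U(\xi+s)-\epsilon$ is a subsolution. This proves the bound in the supremum norm. It follows that $(\partial_t-\Delta)(\rho-U(\xi))=O(\delta+R_0^{-1})$, and Duhamel's formula on $[(t-1)_+,t]$ gives the bound for the gradient. \qed

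\subsection{Proof of Lemma \ref{lem:timer}}
The function $1-\tau$ solves \eqref{eq:front} with $c=1/2$. We have $f_{1/2}(1/16)<0$ and $f_{1/2}'\le C$ on $\R$. Hence
\[
\frac1{16}+e^{(C+1)t-\varrho/\sqrt d}\sum_{j=1}^d2\cosh x_j
\]
is a supersolution. It dominates $1-\tau$ at $t=0$ if $\delta_1\le1/16$, because the second term is at least $1$ for $|x|\ge\varrho$. This gives the lower bound on $\tau$ when $C_1$ is large.

For the upper bound, let $\epsilon=2\delta_1e^{-t/4}$ and $s'=C\epsilon$, with $C$ from \eqref{eq:FM} and with $s(0)$ so large that $U(-s(0))\ge1-\delta_1$. For small $\delta_1$, the function $U(x_1-2\varrho+t/2-s)+\epsilon$ is a supersolution that dominates $\tau$ at $t=0$. Since $s$ is bounded independently of $\varrho$, this function is at most $1/2$ for $|x|_\infty\le1$, $t\ge5\varrho$ and $\varrho$ large. \qed

\section{Proof of Lemma \ref{lem:heat}}\label{app:heat}
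Gaussian kernels absorb the factor $e^{\eta|x-x'|}$ in the condition on $\varpi$. For $t\ge s:=1/M$, Duhamel's formula on $[t-s,t]$ therefore gives
\[
|\nabla w|\le C(d,\eta)\,(s^{-1/2}+Ms^{1/2})\,\varpi=2C(d,\eta)\sqrt M\,\varpi .
\]
For $t<s$ we use the formula on $[0,t]$, and the bound on the initial gradient replaces the term $s^{-1/2}$. The H\"older bound is the standard local estimate for the heat equation, which follows from the $W^{2,1}_p$ estimate for large $p$ and the Sobolev embedding \cite[Chapters II and IV]{lsu}. It bounds the $C^{1/2,1/4}$ norm of $(w,\nabla w)$ on a unit cylinder by the suprema of $|w|$ and $|w_t-\Delta w|$ on a larger cylinder, plus the local $C^2$ norm of the initial value if that cylinder meets $t=0$. On such cylinders $\varpi$ varies by a bounded factor. Extending $w$ beyond $t_1$ by the heat flow shows that the constants do not depend on $t_1$.

For the second statement, regularity of $E$ and the condition on $\varpi$ give
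\[
\bigl|\bigl(e^{s\Delta}E(\cdot,t-s)\bigr)(x)-E(x,t)\bigr|\le C\,s^{1/4}e^{C_3s}\,\varpi(x,t),\qquad0\le s\le t,
\]
with $C_3=C_3(d,\eta)$. Duhamel's formula can be written as
\begin{align*}
m(t)-E(t)={}&\int_0^t\Lambda e^{-\Lambda s}\bigl(e^{s\Delta}E(t-s)-E(t)\bigr)\,ds\\
&+e^{-\Lambda t}\bigl(e^{t\Delta}E(0)-E(t)\bigr)+e^{-\Lambda t}e^{t\Delta}\bigl(m(0)-E(0)\bigr).
\end{align*}
For $\Lambda\ge2C_3$, each of the first two terms is at most $C\Lambda^{-1/4}\varpi$. \qed

\end{document}
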